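\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\RRR}{\mathscr R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\smu}{\sqrt\mu}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\DeclareMathOperator{\Div}{div}
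\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{The Vlasov--Maxwell--Landau system in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-species Vlasov--Maxwell--Landau system with Coulomb collisions in a smooth bounded domain, which need be neither convex nor simply connected. The wall is a perfect conductor and reflects the particles according to Maxwell's law, with any positive accommodation coefficient. A static magnetic field of any size may be applied. Near the Maxwellian, we prove global existence, uniqueness and convergence to equilibrium at an explicit algebraic rate. The proof is built on the boundary multipliers of Carrapatoso and Mischler. Here they provide the velocity moment needed to absorb the Lorentz force, a barrier for $L^\infty$ estimates, and a Hardy inequality for velocity averages. The last of these allows us to differentiate the quasilinear system in time, although we have no uniform gradient bound at the wall.
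\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Vlasov--Maxwell--Landau system in a domain}
We study a collisional plasma of ions and electrons enclosed in a vessel $\Omega\subset\R^3$. With all physical constants set to one, the densities $F_\pm(t,x,v)\ge0$ on $\OO:=\Omega\times\R^3$ and the fields $E(t,x)$, $B(t,x)$ solve
\begin{gather}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm\big(E+v\times(B_e+B)\big)\cdot\nabla_vF_\pm=Q(F_++F_-,F_\pm),\label{eq:F}\\
\partial_tE=\curl B-j,\qquad\partial_tB=-\curl E,\qquad\Div E=\rho,\qquad\Div B=0.\label{eq:Maxwell}
\end{gather}
Here $(\rho,j):=\int(1,v)(F_+-F_-)\,dv$, and $B_e\in C^\infty(\bar\Omega;\R^3)$ is a given static magnetic field. The Landau--Coulomb operator is
$$
Q(G,F):=\Div_v\big((\Phi*G)\nabla_vF-(\Phi*\nabla_vG)F\big)=(\Phi*G):\nabla_v^2F+8\pi GF,
$$
with $\Phi(z):=|z|^{-3}(|z|^2I-z\otimes z)$.

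We assume that $\Omega$ is a smooth bounded domain with connected boundary, for instance a solid torus. We fix $d\in C^\infty(\bar\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. We set $n:=-\nabla d$ and $v_n:=n(x)\cdot v$, as well as $\Sigma:=\partial\Omega\times\R^3$ and $\Sigma_\pm:=\Sigma\cap\{\pm v_n>0\}$. The traces on $\Sigma$ and $\Sigma_\pm$ are denoted by $\gamma$ and $\gamma_\pm$. The wall is a perfect conductor,
\begin{equation}\label{eq:conductor}
E\times n=0,\qquad B\cdot n=0\qquad\text{on }\partial\Omega,
\end{equation}
and both $F=F_+$ and $F=F_-$ obey Maxwell's reflection law
\begin{equation}\label{eq:reflection}
\gamma_-F(v)=(1-\iota)\,\gamma_+F(v-2v_nn)+\iota\sqrt{2\pi}\,\mu(v)\int_{u_n>0}\gamma_+F(u)\,u_n\,du,
\end{equation}
where $\mu:=(2\pi)^{-3/2}e^{-|v|^2/2}$. The accommodation coefficient $\iota:\partial\Omega\to[\iota_0,1]$ is Lipschitz, and $\iota_0>0$ is arbitrary. Diffuse reflection is the case $\iota\equiv1$.

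\subsection{Conservation laws and compatibility conditions}
We write $F_\pm=\mu+\smu f_\pm$, $f=(f_+,f_-)$ and $\bar f:=f_++f_-$. We denote by $q=\pm1$ the sign of the species, and we set
$$
D:=\nabla_v-\tfrac12v,\qquad\Gamma(h,g):=\mu^{-1/2}Q(\smu h,\smu g).
$$
Then \eqref{eq:F} and \eqref{eq:reflection} become, componentwise,
\begin{equation}\label{eq:f}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+q\big(E+v\times(B_e+B)\big)\cdot Df=\Gamma(2\smu+\bar f,f)+\Gamma(\bar f,\smu)+qE\cdot v\smu,\\
\gamma_-f=\RRR\gamma_+f,
\end{gathered}
\end{equation}
where
$$
\RRR g(v):=(1-\iota)g(v-2v_nn)+\iota\,\zeta[g]\smu,\qquad\zeta[g]:=\sqrt{2\pi}\int_{v_n>0}g\smu\,v_n\,dv .
$$

The mass of each species is conserved. So is the projection of $B$ on the finite dimensional space $\mathcal H$ of vector fields with zero curl, zero divergence and zero normal trace. That projection can be included in $B_e$. We therefore assume that the initial datum $\bU_0=(f_0,E_0,B_0)$ satisfies
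\begin{equation}\tag{C1}\label{eq:C1}
\int_\OO f_{0,\pm}\smu=0,\qquad\Div E_0=\rho_0,\qquad B_0\in H_b,
\end{equation}
where $H_b:=\{u\in L^2(\Omega);\ \Div u=0,\ u\cdot n=0,\ u\perp\mathcal H\}$.

We take $\bU_0$ smooth up to the boundary, with $f_0$ and its derivatives rapidly decreasing in $v$. Equations \eqref{eq:f} and \eqref{eq:Maxwell} then determine recursively the formal time derivatives $\bU_i=(f_i,E_i,B_i)$ of $\bU=(f,E,B)$ at $t=0$. The compatibility condition of order $N$ is
\begin{equation}\tag{C2}\label{eq:C2}
\gamma_-f_i=\RRR\gamma_+f_i\quad\text{and}\quad E_i\times n=0\ \text{ on }\partial\Omega,\qquad0\le i\le N-1 .
\end{equation}
It holds for every $N$ if $\bU_0$ vanishes near $\partial\Omega$.

\subsection{The main results}
We write $\vv:=(1+|v|^2)^{1/2}$ and $\|g\|_{\infty,k}:=\|\vv^kg\|_{L^\infty(\OO)}$, and $\|\cdot\|$ is the norm of $L^2(\OO)$ or $L^2(\Omega)$. Weak solutions are defined at the end of Section~\ref{subsec:wp}.

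\begin{theo}\label{theo:main}
Let $N\ge4$ be an integer and let $k\ge2N+2$. There are $\eps_0,\eps_1,C>0$, depending only on $\Omega$, $\iota$, $\|B_e\|_{L^\infty}$, $N$ and $k$, with the following property. Assume \eqref{eq:C1}, \eqref{eq:C2}, $\mu+\smu f_{0,\pm}\ge0$ and
$$
\eps:=\sum_{i=0}^N\big(\|f_i\|_{\infty,k}+\|\nabla_vf_i\|_{\infty,k}+\|E_i\|_{L^\infty}+\|B_i\|_{L^\infty}\big)\le\eps_0 .
$$
Then \eqref{eq:F}--\eqref{eq:reflection} has a global weak solution with initial datum $\bU_0$. It satisfies $F_\pm\ge0$ and, for a.e.\ $t\ge0$,
\begin{gather}
\|\partial_t^i(f,E,B)(t)\|\le C\eps\,\la t\ra^{-(N-i)/2},\qquad0\le i\le N,\label{eq:decay2}\\
\|f(t)\|_{\infty,k}+\|E(t)\|_{L^\infty}+\|B(t)\|_{L^\infty}\le C\eps\,\la t\ra^{-(N-2)/2}.\label{eq:decayinfty}
\end{gather}
It is the only weak solution with this datum such that $\|f\|_{L^\infty}+\|E\|_{L^\infty}\le\eps_1$ and $\|B\|_{L^\infty}\le1$.
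\end{theo}

The Vlasov--Poisson--Landau system is obtained by replacing \eqref{eq:Maxwell}--\eqref{eq:conductor} by $B=0$, $E=-\nabla\phi$, $-\Delta\phi=\rho$ and $\phi_{|\partial\Omega}=0$. For it, part of the same proof gives an exponential rate.

\begin{theo}\label{theo:VPL}
Let $k\ge8$. Let $f_0$ be smooth and rapidly decreasing, with $\gamma_-f_0=\RRR\gamma_+f_0$, $\int_\OO f_{0,\pm}\smu=0$ and $\mu+\smu f_{0,\pm}\ge0$. If $\eps:=\|f_0\|_{\infty,k}+\|f_1\|_{\infty,k}$ is small enough, the Vlasov--Poisson--Landau system with the reflection law \eqref{eq:reflection} has a global weak solution with $F_\pm\ge0$. It is unique in the same sense as above, and $\|f(t)\|_{\infty,k}\le C\eps e^{-\lambda t}$ for some $C,\lambda>0$.
\end{theo}

Without boundary, the perturbative theory of these models is well developed. It starts from Guo's work on the Landau equation \cite{Guo02}. We refer to \cite{Guo12} for the Vlasov--Poisson--Landau system, to \cite{SG} for the relativistic Vlasov--Maxwell--Landau system, and to \cite{Duan,Wang} for \eqref{eq:F}--\eqref{eq:Maxwell} in $\R^3$. These proofs use several derivatives in $x$, which are not expected to exist up to a wall.

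In a general bounded domain, the results known to us which include a self-consistent field concern specular reflection. Following \cite{GHJO}, Dong, Guo and Ouyang \cite{DGO} treated the Vlasov--Poisson--Landau system. Local well-posedness \cite{DGOY} and asymptotic stability \cite{DGY} were then obtained for the \emph{relativistic} Vlasov--Maxwell--Landau system. These last two papers are the closest to Theorem~\ref{theo:main}. They rely on a mirror extension across the wall, which is not available when $\iota>0$. Moreover, relativistic velocities are bounded, so that the unbounded term $E\cdot v\,f$ of \eqref{eq:f} does not occur there.

For accommodating walls, the known results concern the Landau equation without fields. Carrapatoso and Mischler \cite{CM} proved existence and decay for every accommodation coefficient, leaving uniqueness open. For diffuse reflection, global well-posedness and boundary regularity are studied by Ouyang and Wu \cite{OW}, and non-isothermal walls by Kim and Seo \cite{KS}. We do not use these two recent works, and we claim no priority for uniqueness in the absence of fields.

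To our knowledge, Theorem~\ref{theo:main} is the first global result for the non-relativistic system \eqref{eq:F}--\eqref{eq:Maxwell} in a general bounded domain, for any reflection law. It also seems to be the first which couples Landau collisions to Maxwell's equations in the presence of a diffusive wall. We use $\iota_0>0$ in an essential way, and purely specular walls are not covered.

\subsection{Strategy of the proof of the main result}
As in \cite{CM}, most of the work is done on a linear problem with time dependent coefficients. As in \cite{DGY}, we differentiate in time only, and we recover bounds on the fields from div--curl estimates.

The idea we take from \cite{CM} is to correct the weight by multipliers built from $v_n$ and $d$. These make the reflection dissipative and forbid concentration at the wall, so that only \emph{interior} regularity theory is required. We use this idea in steps (1), (2) and (4) below.

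\smallskip\noindent{\sl (1) The wall provides one velocity moment.}
Coulomb collisions control only $\int\vv^{-1}f^2$, whereas the Lorentz force produces $\int E\cdot v\,f^2$. We combine the Lions--Perthame multiplier \cite{LP} with a trace multiplier and gain $\int\vv f^2$. A related damping effect of the transport term was used by Deng \cite{Deng} for the Boltzmann equation.

\smallskip\noindent{\sl (2) Velocity averages satisfy a Hardy inequality.}
For solutions $g$ of finite energy, the diffusion matrix $\Phi*(\smu g)$ is square integrable against $d^{\delta-1}$ for every $\delta>0$.

\smallskip\noindent{\sl (3) The linear system is hypocoercive.}
We control $f$ with no loss of derivative, and the fields in a norm of order $-1$. The loss for the fields is familiar from the whole space \cite{DS}.

\smallskip\noindent{\sl (4) Pointwise bounds.}
Used as barriers, the multipliers give a weighted $L^\infty$ estimate. We then show that the squared velocity gradient of $f$, integrated in $v$, is $O(d^{\delta-1})$ for some $\delta>0$.

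\smallskip\noindent{\sl (5) Conclusion.}
Differentiating \eqref{eq:f} in time, or subtracting two solutions, produces the term $\Div_v\big((\Phi*\smu g)\nabla_vf\big)$, where $g$ has merely finite energy. The weights in (2) and (4) match, so this term is controlled and a contraction argument applies.

\subsection{Structure of the paper}
Section~\ref{sec:toolbox} gathers known tools. Steps (1) and (2) are carried out in Section~\ref{sec:linear}, step (3) in Section~\ref{sec:hypo} and step (4) in Section~\ref{sec:pointwise}. The two theorems are proved in Section~\ref{sec:proof}.

\section{Toolbox}\label{sec:toolbox}

We write $|\cdot|_p$ for the norm of $L^p(\R^3_v)$. For $p\in\mathbb N$ we set $I_p:=[p,p+1]$, and for a function $y$ of time we set
$$
\|y\|_{\ell^2}^2:=\sum_{p\ge0}\|y\|^2_{L^\infty(I_p)},\qquad\text{so that}\quad\|y\|_{\ell^2}\lesssim\|y\|_{H^1(\R_+)}.
$$

\subsection{Estimates for the collision operator}
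Let $\sigma:=\Phi*\mu$ and
$$
|g|_\sigma^2:=\int_{\R^3}\sigma\nabla_vg\cdot\nabla_vg+\vv^{-1}g^2 .
$$
We denote by $|\cdot|_{\sigma'}$ the dual norm, and by $\|\cdot\|_\sigma$, $\|\cdot\|_{\sigma'}$ the $L^2(\Omega)$ norms of these quantities. The linearized operator is $Lf:=-2\Gamma(\smu,f)-\Gamma(\bar f,\smu)$. We recall from \cite{Guo02,Guo12} that $\nabla\sigma$ is bounded and
\begin{equation}\label{eq:coercive}
\sigma\xi\cdot\xi\simeq\vv^{-3}(|\xi|^2+|v\times\xi|^2),\qquad LP=0,\qquad\la Lf,f\ra\gtrsim|f-Pf|_\sigma^2 .
\end{equation}
Here $P$ is the orthogonal projection on the span of $(\smu,0)$, $(0,\smu)$, $(v_i,v_i)\smu$ and $(|v|^2,|v|^2)\smu$.

With $A[h]:=\Phi*(\smu h)$, we have
\begin{equation}\label{eq:Gamma}
\Gamma(h,g)=D\cdot\big(A[h]Dg-g\Div_vA[h]\big)=A[h]:D^2g+8\pi\smu\,hg .
\end{equation}
It will matter that the top order part of $\Gamma$ involves only an average of $h$. We set
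$$
|h|_\sharp:=\sup_v\int\big(1+|v-u|^{-1}\big)\mu^{1/4}(u)|h(u)|\,du,\qquad|h|_\flat:=|\mu^{1/4}h|_2,
$$
and $|g|_\natural:=|\vv^{-1/2}g|_2+|\vv^{-2}g|_3$. The Cauchy--Schwarz and Sobolev inequalities give
\begin{equation}\label{eq:norms}
|h|_\sharp+|h|_\flat\lesssim\min(|h|_2,|h|_\sigma,|h|_\infty),\qquad|g|_\natural\lesssim\min(|g|_\sigma,|\vv^2g|_\infty).
\end{equation}

\begin{lem}\label{lem:Gamma}
We have $\pm A[h]\le C|h|_\sharp\,\sigma$ and $|\Div_vA[h]|\lesssim\vv^{-2}|h|_\infty$. Moreover, for $e,b\in\R^3$,
\begin{equation}\label{eq:bilinear}
|\Gamma(h,g)|_{\sigma'}\lesssim|h|_\sharp|g|_\sigma+|h|_\flat|g|_\natural,\qquad|(e+v\times b)\cdot Dg|_{\sigma'}\lesssim(|e|+|b|)\,|\vv^{3/2}g|_2,
\end{equation}
and both expressions are orthogonal to $\smu$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
The quantity $\Phi(v-u)\xi\cdot\xi=|\xi\times(v-u)|^2|v-u|^{-3}$ is at most $|\xi|^2/|v-u|$. If $|v-u|\ge1$, it is also at most $C\la u\ra^3\vv^{-3}(|\xi\times v|^2+|u|^2|\xi|^2)$. Hence $\Phi(v-u)\le C\la u\ra^5(1+|v-u|^{-1})\sigma(v)$, which gives the first bound. Since $|\Div\Phi(z)|=2|z|^{-2}$, we have
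$$
|\Div_vA[h]|\lesssim\vv^{-2}|h|_\flat+\vv^{-4}\,\big(|\cdot|^{-2}*|\mu^{1/4}h|\big).
$$
The convolution is bounded in $L^\infty$ by $C|h|_\infty$ and in $L^6$ by $C|h|_\flat$. The adjoint of $D$ is $D^*=-(\nabla_v+v/2)$. It annihilates $\smu$, and $\int\sigma D\psi\cdot D\psi+\int\sigma D^*\psi\cdot D^*\psi\lesssim|\psi|_\sigma^2$ by \eqref{eq:coercive}. An integration by parts and H\"older's inequality give \eqref{eq:bilinear}.
\end{proof}

\subsection{The Maxwell operator}
Let $H_e:=\{u\in L^2(\Omega);\ \Div u=0\}=(\nabla H^1_0)^\perp$, and let $u_\perp$ be the orthogonal projection of $u$ on $H_e$. This projection is bounded on $L^6$. Because $\partial\Omega$ is connected, the maps
$$
\curl:\{u\in H^1\cap H_e;\ u\times n=0\}\to H_b,\qquad\curl:H^1\cap H_b\to H_e
$$
are isomorphisms \cite{ABDG}. Their inverses, both written $\curl^{-1}$, are adjoint to each other and bounded from $L^6$ to $W^{1,6}$ \cite{AS}.

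We write $E=-\nabla\phi+E_\perp$, with $-\Delta\phi=\rho$ and $\phi\in H_0^1$. We set
$$
\bV:=(E_\perp,B),\qquad\sR\bV:=(-\curl^{-1}B,\ \curl^{-1}E_\perp).
$$
The operator $\sR$ is compact, injective and skew-adjoint on $H_e\times H_b$, so $\sR^{-1}$ generates a unitary group. Given $\partial_t\rho+\Div j=0$, the system \eqref{eq:Maxwell}--\eqref{eq:conductor} reads $\partial_t\bV=\sR^{-1}\bV-(j_\perp,0)$, that is
\begin{equation}\label{eq:V}
\bV=\partial_t\sR\bV+\sR(j_\perp,0).
\end{equation}
Applying this identity twice, together with $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$, we obtain
\begin{equation}\label{eq:fields}
\|E_\perp\|_{L^\infty}\lesssim\|\partial_t^2E_\perp\|+\|\partial_tj\|,\qquad\|B\|_{L^\infty}\lesssim\|\partial_t^2B\|+\|j\|_{L^6}.
\end{equation}

\subsection{Traces and interior regularity for Kolmogorov equations}
We use the following part of \cite[Theorem~2.8]{CM}, which extends \cite{Mis}.

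\begin{theo}\label{theo:trace}
Let $u\in L^2((0,T)\times\Omega;H^1_{\rm loc}(\R^3))$ solve
$$
\partial_tu+v\cdot\nabla_xu=\Div_v(\bA\nabla_vu)+\nu\cdot\nabla_vu+G,
$$
where $\bA$ is positive and symmetric, $\bA$ and $\nu$ are bounded for bounded $v$, and $G\in L^2_{t,x}H^{-1}_{{\rm loc},v}$. Then $u$ has traces $\gamma u$ and $u(t)$. If $u(0)$ and $|v_n|^{1/2}\gamma_-u$ are locally square integrable, so is $|v_n|^{1/2}\gamma_+u$, and $u\in C([0,T];L^2_{\rm loc}(\bar\OO))$. In that case the chain rule and Green's formula hold for $\beta(u)$ whenever $\beta''\in L^\infty$, with test functions compactly supported in $v$.
\end{theo}

For $z_0=(t_0,x_0,v_0)$, the kinetic cylinder of radius $r$ is
$$
Q_r(z_0):=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\qquad Q_r:=Q_r(0).
$$
When $\Div_v\bA$ is bounded, $\bA:\nabla_v^2u$ stands for $\Div_v(\bA\nabla_vu)-\Div_v\bA\cdot\nabla_vu$.

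\begin{lem}\label{lem:interior0}
There is $\eps_*>0$ such that the following holds. Let $\bA$ be symmetric, with $|\bA-I|\le\eps_*$ and $|\Div_v\bA|+|\nu|\le1$ in $Q_1$. If $u$ is bounded, $\nabla_vu\in L^2$, and $\partial_tu+v\cdot\nabla_xu=\bA:\nabla_v^2u+\nu\cdot\nabla_vu+G$ in $Q_1$, then
$$
\|\nabla_vu\|_{L^\infty(Q_{1/2})}+\sup_{0<\theta\le1}\theta^{-1/2}\osc_{Q_\theta}u\lesssim\|u\|_{L^\infty(Q_1)}+\|G\|_{L^\infty(Q_1)}.
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:interior0}]
Let $\mathcal G$ be the inverse of $\partial_t+v\cdot\nabla_x-\Delta_v$ on $(-1,0)\times\R^6$ with zero initial datum. The operator $\nabla_v^2\mathcal G$ is bounded on $L^p$ for $1<p<\infty$ \cite{BCM}. By Young's inequality for Kolmogorov's explicit kernel, $\nabla_v\mathcal G$ maps $L^p$ to $L^{r}$ if $0\le1/p-1/r<1/14$, and $\osc_{Q_\theta}\mathcal GG\lesssim\theta^{1/2}\|G\|_{L^{16}}$.

Using a cutoff, we extend $\bA$ from $Q_{3/4}$ to a matrix $\eps_*$-close to $I$ with bounded divergence. For small $\eps_*$, a Neumann series inverts $\partial_t+v\cdot\nabla_x-\bA:\nabla^2_v$ on $L^2\cap L^p$ for $2\le p\le16$, and the inverse has the same mapping properties as $\mathcal G$. If $\chi$ is a cutoff in $Q_{3/4}$, then $\chi u$ solves an equation for this operator with a right-hand side bounded by $C(|u|+|\nabla_vu|+|G|)$ on the support of $\chi$. By the $L^2$ energy estimate, $\chi u$ is the solution given by the series. We start from Caccioppoli's inequality and lower $1/p$ by $1/16$ eight times, on shrinking cylinders.
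\end{proof}

\subsection{Interpolation in time}
For $y\ge0$ on $\R_+$, let $\sM y(t):=\sup_{0<\tau\le1}\tau^{-1}\int_t^{t+\tau}y$. The maximal inequality gives $\|\sM y\|_{L^2(I_p)}\lesssim\|y\|_{L^2(I_p\cup I_{p+1})}$. For $u$ with values in a normed space, we write $\sM_0u:=\sM|u|$ and $\sM_mu:=\sM(|u|+|\partial_t^mu|)$ for $m\ge1$.

Taylor's formula gives $|\partial_t^iu|\lesssim\tau^{-i}\sM_0u+\tau^{m-i}\sM_mu$ a.e., for $0\le i\le m$ and $\tau\le1$. Choosing $\tau^m=\sM_0u/\sM_mu$, we obtain the pointwise Gagliardo--Nirenberg inequality (see \cite{Kal})
\begin{equation}\label{eq:GN}
|\partial_t^iu|\lesssim(\sM_0u)^{1-i/m}(\sM_mu)^{i/m}.
\end{equation}

\section{The linear problem and its boundary multipliers}\label{sec:linear}

In Sections \ref{sec:linear} to \ref{sec:pointwise} we fix coefficients $\bH=(h,\fE,\fB)$, with $h=(h_+,h_-)$, such that
\begin{equation}\tag{H}\label{eq:H}
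\|h\|_{L^\infty}+\big\|\,\|\fE\|_{L^\infty(\Omega)}\big\|_{\ell^2}\le\eps_1,\qquad\|\fB\|_{L^\infty}\le1 .
\end{equation}
The constant $\eps_1>0$ will be decreased finitely many times. We set $\mathbf F:=\fE+v\times(B_e+\fB)$ and, for $q=\pm1$,
$$
\PP u:=\partial_tu+v\cdot\nabla_xu+q\mathbf F\cdot Du-\Gamma(2\smu+\bar h,u).
$$
By \eqref{eq:Gamma} and Lemma~\ref{lem:Gamma},
\begin{equation}\label{eq:nondiv}
\PP=\partial_t+v\cdot\nabla_x-\bA:\nabla_v^2+(q\mathbf F+\bA v)\cdot\nabla_v+\mathbf c,
\end{equation}
where
$$
\pm(\bA-2\sigma)\le C\eps_1\sigma,\qquad|\Div_v\bA|\lesssim\vv^{-2},\qquad|\bA v|\lesssim1,\qquad|\mathbf c|\le\eps_1\vv+C .
$$
The linear problem for $\bU=(f,E,B)$, with $E=-\nabla\phi+E_\perp$, is
\begin{equation}\label{eq:linear}
\PP f=Kf+qE_\perp\cdot v\smu+S,\qquad\gamma_-f=\RRR\gamma_+f,\qquad\text{together with \eqref{eq:V}}.
\end{equation}
Here $\rho$, $j$ and $\phi$ are those of $f$, and $Kf:=\Gamma(\bar f,\smu)-q\nabla\phi\cdot v\smu$. By \eqref{eq:Gamma}, $K$ is bounded for $\|\cdot\|_{\infty,k}$, and $\vv^lK$ is bounded on $L^2(\OO)$ for every $l$.

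\subsection{Gain of a velocity moment and well-posedness}\label{subsec:wp}
We set $\|g\|_\Sigma^2:=\int_\Sigma g^2|v_n|$ and $\fb[g]:=\|g-\zeta[g]\smu\|_\Sigma$. We also set $m_0:=-x\cdot v/\vv$.

\begin{lem}\label{lem:multiplier}
For $C_0$ large enough, the bounded function $m_1:=m_0+C_0v_n\vv^{-2}$ satisfies $-v\cdot\nabla_xm_1\ge\vv-C$. Moreover, every $g$ on $\Sigma$ with $g_{|\Sigma_-}=\RRR g_{|\Sigma_+}$ satisfies
\begin{equation}\label{eq:boundary}
\int_\Sigma g^2v_n\ge\frac{\iota_0}2\,\fb[g]^2,\qquad\int_\Sigma m_1g^2v_n\ge\|g\|_\Sigma^2-C\,\fb[g]^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
The first claim follows from $-v\cdot\nabla_xm_0=|v|^2/\vv$. Write $g=\zeta\smu+g^\perp$. The two terms are orthogonal on $\Sigma_+$ and on $\Sigma_-$ for the measure $|v_n|\,dv$, and $g^\perp(v)=(1-\iota)g^\perp(v-2v_nn)$ on $\Sigma_-$. Thus $\int_\Sigma g^2v_n=\int_{\Sigma_+}\iota(2-\iota)|g^\perp|^2v_n$, which gives the first inequality. For the second one, we use
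$$
\int_\Sigma g^2v_n^2\vv^{-2}\ge c\|\zeta\|^2_{L^2(\partial\Omega)}-\fb[g]^2\ge c'\|g\|_\Sigma^2-C\fb[g]^2
$$
and we choose $c'C_0\ge1+\|m_0\|_{L^\infty}$.
\end{proof}

For a bounded time interval $J$, we say that a solution of $\PP u=G$ belongs to $\XX(J)$ if
$$
u\in C(\bar J;L^2(\OO))\quad\text{and}\quad\|u\|_{\XX(J)}^2:=\sup_J\|u\|^2+\int_J\big(\|u\|_\sigma^2+\|\vv^{1/2}u\|^2+\|\gamma u\|_\Sigma^2\big)<\infty .
$$
We always assume $\int_J\|G\|^2_{\sigma'}<\infty$. For such a solution and for the Lipschitz multipliers $m$ used below, Theorem~\ref{theo:trace} and a radial cutoff in $v$ give
\begin{equation}\label{eq:Green}
\begin{aligned}
&\Big[\int_\OO mu^2\Big]_{\partial J}+\int_J\!\int_\Sigma m(\gamma u)^2v_n-\int_J\!\int_\OO u^2(\partial_tm+v\cdot\nabla_xm)\\
&\qquad=\int_J\!\int_\OO qu^2(\mathbf F\cdot\nabla_vm+m\,\fE\cdot v)+2\int_J\big\la\Gamma(2\smu+\bar h,u)+G,\,mu\big\ra .
\end{aligned}
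\end{equation}

\begin{prop}\label{prop:wp}
Let $J=(t_0,t_1)$ be bounded and let $l\ge0$.

{\rm(1)} If the right-hand side below is finite, the problem $\PP u=G$, $\gamma_-u=\RRR\gamma_+u$, $u(t_0)=u_0$ has a unique solution in $\XX(J)$, and
$$
\|\vv^lu\|_{\XX(J)}^2\le C_le^{C_l|J|}\Big(\|\vv^lu_0\|^2+\int_J\|\vv^lG\|_{\sigma'}^2\Big).
$$

{\rm(2)} Let $c$ be a bounded function. If $u\in\XX(J)$ satisfies $\PP u+cu\le0$, $\gamma_-u\le\RRR\gamma_+u$ and $u(t_0)\le0$, then $u\le0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
We use the weight
$$
W:=1+\kappa m_1+\lambda\vv^{2l}(1+\kappa m_0),
$$
with $\kappa>0$ small and independent of $l$, and then $\lambda=\lambda(l)>0$ small. For $g$ as in Lemma~\ref{lem:multiplier}, we have $\int_\Sigma(1+\kappa m_1)g^2v_n\ge\kappa\|g\|^2_\Sigma$. By convexity of the square,
$$
\int_\Sigma\vv^{2l}(1+\kappa m_0)g^2v_n\ge(\iota_0-C\kappa)\int_{\Sigma_+}\vv^{2l}g^2v_n-C_l\|g\|_\Sigma^2 .
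$$
Hence $\RRR$ is a strict contraction from $L^2(\Sigma_+;W|v_n|)$ to $L^2(\Sigma_-;W|v_n|)$.

In the interior, $-v\cdot\nabla_xW\ge(\frac\kappa2\vv-C)W$. This absorbs $W\fE\cdot v$ if $\eps_1\le\kappa/4$. We also have $|\nabla_vW|\lesssim W/\vv$, so $|\mathbf F\cdot\nabla_vW|\lesssim W$. The first form in \eqref{eq:Gamma} and the bounds following \eqref{eq:nondiv} give
$$
\la\Gamma(2\smu+\bar h,u),Wu\ra\le-c\|\vv^lu\|^2_\sigma+C\|\vv^lu\|^2 .
$$
Therefore
\begin{equation}\label{eq:Garding}
\frac d{dt}\int_\OO Wu^2+\int_\Sigma W(\gamma u)^2v_n+c\|\vv^lu\|_\sigma^2+c\|\vv^{l+\frac12}u\|^2\le C\int_\OO Wu^2+2\la\PP u,Wu\ra .
\end{equation}

For smooth $u$ with compact support in $v$, this is the coercivity required by Lions' theorem \cite[Chap.~III, \S1]{Lions}. That theorem gives a solution for any prescribed incoming trace $g\in L^2(J\times\Sigma_-;W|v_n|)$, as in \cite[Section~2.4]{CM}. By Theorem~\ref{theo:trace}, this solution satisfies \eqref{eq:Garding} and is unique. By \eqref{eq:Garding} again, $g\mapsto\RRR\gamma_+u$ is a strict contraction of $L^2(J\times\Sigma_-;e^{-Ct}W|v_n|)$. Its fixed point gives (1).

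For (2), we note that $\gamma_-u_+\le\RRR\gamma_+u_+$, where $u_+:=\max(u,0)$. We write \eqref{eq:Garding} for $u_+$, with $l=0$, and apply Gr\"onwall's lemma.
\end{proof}

The coupling terms in \eqref{eq:linear} are bounded in $L^2$ and decay rapidly in $v$. By Picard iteration, \eqref{eq:linear} therefore has a unique solution with $f_\pm\in\XX(J)$ and $\bV\in C(\bar J;H_e\times H_b)$, and polynomial weights are propagated. A \emph{weak solution} of the nonlinear system is a function $\bU$ which belongs to this class for all bounded $J$ and solves \eqref{eq:linear} with $\bH=\bU$ and $S=0$.

\subsection{A Hardy inequality for velocity averages}
The next result is a counterpart of the non-concentration estimate of \cite[Section~5.1]{CM}. For velocity averages, the exponent can be taken arbitrarily close to the endpoint $-1$.

\begin{prop}\label{prop:Hardy}
Let $\delta>0$ and $|J|\le1$. Let $u\in\XX(J)$ solve $\PP u=G$ and $\gamma_-u=\RRR\gamma_+u$. Then
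$$
\int_J\!\int_\Omega d^{\delta-1}|u|_\sharp^2\le C_\delta\,U,\qquad U:=\sup_J\|u\|^2+\int_J\|G\|_{\sigma'}^2 .
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Hardy}]
By Proposition~\ref{prop:wp}, $\|u\|^2_{\XX(J)}\lesssim U$. Let $\ell>0$ be small, $\eta:=\ell^{1/3}$ and $\Psi(y):=\max(-1,\min(y,1))$. We apply \eqref{eq:Green} with
$$
m:=-(1-d/\ell)_+\,\Psi(v_n/\eta)\,\vv^{-6}.
$$
Since $v\cdot\nabla_xd=-v_n$, differentiating the first factor produces on the left-hand side the term
$$
X:=\frac1\ell\int_J\!\int_{\{d<\ell\}}v_n\Psi(v_n/\eta)\,\vv^{-6}u^2\ \ge0 .
$$
The derivatives of the second factor are supported in $\mathcal Z:=J\times\{d<\ell,\ |v_n|<\eta\}$. By \eqref{eq:bilinear}, the last term of \eqref{eq:Green} is at most $CU^{1/2}(\int_J\|mu\|_\sigma^2)^{1/2}$. We deduce
$$
X\lesssim U+\frac1\eta\int_{\mathcal Z}\vv^{-4}u^2+U^{1/2}Y^{1/2},\qquad Y:=\frac1{\eta^2}\int_{\mathcal Z}\vv^{-6}u^2 .
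$$
Every $g\in H^1(\R)$ satisfies
$$
\int_{|y|<\eta}g^2\lesssim\eta\|g\|_{H^1}^2,\qquad\int_{|y|<\eta}g^2\lesssim\eta^2\|g'\|_{L^2}^2+\frac1\eta\int_{\eta<|y|<2\eta}|y|\,g^2 .
$$
We use these bounds in the variable $v_n$, for $\vv^{-2}u$ and $\vv^{-3}u$ respectively. Both functions have $H^1_v$ norm at most $C|u|_\sigma$. Since $\eta^3=\ell$, we get $X\lesssim U+U^{1/2}Y^{1/2}$ and $Y\lesssim U+X$. Hence $X+Y\lesssim U$, that is
\begin{equation}\label{eq:layer}
\int_J\!\int_{\{d<\ell\}}(|v_n|+\eta)\,\vv^{-6}u^2\lesssim\ell\,U .
\end{equation}
Integrating first in the directions orthogonal to $n$, we find, uniformly in $w\in\R^3$,
$$
\int_{\R^3}\frac{(1+|w-v|^{-1})^2\,\mu^{1/2}\vv^6}{|v_n|+\eta}\,dv\lesssim\int_\R\frac{1+\log_+\frac1{|y-w_n|}}{|y|+\eta}\,e^{-y^2/8}\,dy\lesssim|\log\ell|^2 .
$$
The Cauchy--Schwarz inequality and \eqref{eq:layer} then give $\int_J\int_{\{d<\ell\}}|u|^2_\sharp\lesssim\ell|\log\ell|^2U$. We sum over dyadic values of $\ell$, and we use \eqref{eq:norms} away from the wall.
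\end{proof}

\section{Hypocoercivity of the linear system}\label{sec:hypo}

From now on, $\delta\in(0,1)$ is the absolute constant of Proposition~\ref{prop:gradient} below. For a time interval $J$, we set
$$
\Nt\bU\Nt_J^2:=\sup_J\|\bU\|^2+\int_J\|f\|_\sigma^2+\sup_p\int_{J\cap I_p}\int_\Omega d^{\delta-1}|f|_\sharp^2 .
$$

\begin{theo}\label{theo:hypo}
Let $\bU$ solve \eqref{eq:linear} on $J=(t_0,t_1)$, with $t_1\le\infty$. Assume that $\int_\OO f_\pm(t_0)\smu=0$ and that $\int S_\pm\smu\,dv=0$ a.e. Then, with a constant independent of $J$,
$$
\Nt\bU\Nt_J^2+\int_J\|\sR\bV\|^2\lesssim\|\bU(t_0)\|^2+\int_J\|S\|_{\sigma'}^2 .
$$
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:hypo}]
We may assume that $J$ is bounded. Each species satisfies the continuity equation with no flux at the wall, so its mass remains zero. We write $[\,\cdot\,]$ and $[\,\cdot\,]_1$ for the norms of $L^2(J\times\Omega)$ and $L^2(J;H^1(\Omega))$. We set $\EE:=\sup_J\|\bU\|^2$ and
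$$
R^2:=\EE+\int_J\big(\|f-Pf\|_\sigma^2+\fb[\gamma f]^2+\eps_1^2\|f\|_\sigma^2+\|S\|_{\sigma'}^2\big).
$$

\medskip\noindent\textit{Step 1. The sum of the two species.}
We use test functions of the type introduced in \cite{EGKM}, see also \cite{BCMT}. We decompose
$$
\bar f=\big(a+b\cdot v+c(|v|^2-3)\big)\smu+\bar f^\perp,\qquad f_+-f_-=\rho\smu+r^\perp,
$$
where $\bar f^\perp$ and $r^\perp$ are the sum and the difference of the components of $f-Pf$. In the equation for $\bar f$, the terms $\pm E\cdot v\smu$ cancel. The magnetic force acts only on $r^\perp$, because $\smu$ is radial. This is why $B_e$ need not be small.

Let $\psi$ be the product of $\smu$ and a polynomial in $v$ with coefficients $\xi(t,x)$. Green's formula gives
\begin{equation}\label{eq:weak}
\Big|\int_J\!\int_\OO\bar f\,(\partial_t+v\cdot\nabla_x)\psi-\int_J\!\int_\Sigma\zeta[\gamma\bar f]\smu\,\psi\,v_n\Big|\lesssim R\,[\xi]_1+\EE^{1/2}\sup_J\|\xi\| .
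\end{equation}
The local balance laws for energy and momentum show that $\partial_tc$ and $\partial_tb$ are bounded in $L^2(J;H^{-1})$ by $C([b]+R)$ and $C([a]+[c]+R)$ respectively. Also, $\partial_ta+\Div b=0$ with no flux at the wall.

We solve $-\Delta\varphi_c=c$ and $-\Delta\varphi_b-\nabla\Div\varphi_b=b$ with Dirichlet conditions, and $-\Delta\varphi_a=a$ with the Neumann condition. We then take successively
$$
\psi=(|v|^2-5)\,v\cdot\nabla\varphi_c\smu,\qquad\psi=(v\otimes v-I):\nabla\varphi_b\smu,\qquad\psi=v\cdot\nabla\varphi_a\smu .
$$
The boundary integral in \eqref{eq:weak} vanishes in each case. The reasons are, in this order, the identity $\int(|v|^2-5)v\otimes v\,\mu=0$, oddness in $v$, and the Neumann condition. The macroscopic part of $\bar f$ contributes $-10[c]^2$, $-[b]^2$ and $-\iint a(a+2c)$ to the transport term. The term with $\partial_t\psi$ involves only $\bar f^\perp$ in the first case, only $c$ and $\bar f^\perp$ in the second, and only $b$ in the third. By elliptic regularity, we obtain
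$$
[c]^2\lesssim R^2+R[b],\qquad[b]^2\lesssim([c]+R)([a]+[c]+R),\qquad[a]\lesssim[b]+[c]+R .
$$
The last two bounds give $[b]\lesssim[c]+R$. With the first one, we conclude that $[a]+[b]+[c]\lesssim R$.

\medskip\noindent\textit{Step 2. The charge.}
We have $[j]\lesssim R$, since $j$ is a moment of $r^\perp$. We test the equation for $f_+-f_-$ against $u\cdot v\smu$, where $u(t,x)$ is a vector field with $u\cdot n=0$ on $\partial\Omega$. Step~1 controls the magnetic term, and we get
\begin{equation}\label{eq:Ohm}
\Big|\int_J\!\int_\Omega\rho\Div u+2E\cdot u+j\cdot\partial_tu\Big|\lesssim R\,[u]_1+\EE^{1/2}\sup_J\|u\| .
\end{equation}
We set $\sA:=\curl^{-1}B$, $\sC:=\curl^{-1}E_\perp$ and $\sC_2:=\curl^{-1}\sC$. By \eqref{eq:V},
\begin{equation}\label{eq:potentials}
\partial_t\sA=-E_\perp,\qquad\partial_t\sC_2=\sA-\curl^{-2}j_\perp,\qquad\text{and}\quad\la E,\sC_2\ra=\la E_\perp,\sC_2\ra=\|\sC\|^2 .
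\end{equation}
We first take $u=\nabla\varphi$, where $-\Delta\varphi=\rho$ with the Neumann condition. Then $[\partial_tu]\le[j]$, and
$$
\la E,u\ra=-\|\nabla\phi\|^2-\frac d{dt}\la\sA,u\ra+\la\sA,\partial_tu\ra .
$$
The first term has the same sign as $\int\rho\Div u=-\|\rho\|^2$. Hence \eqref{eq:Ohm} yields
\begin{equation}\label{eq:rho}
[\rho]^2\lesssim R^2+R\,[\sA].
\end{equation}

\medskip\noindent\textit{Step 3. The electromagnetic field.}
The field $\sC_2$ is not tangent to the wall. We correct it by a gradient which is orthogonal to $E_\perp$. Let $\mathfrak h$ be the harmonic function equal to $\sC_2\cdot n$ on $\partial\Omega$, and let
$$
u:=\sC_2+\nabla(d\,\mathfrak h),\qquad\text{so that}\quad u\cdot n=0\ \text{ on }\partial\Omega .
$$
Interior estimates for harmonic functions give $\|d\mathfrak h\|_{H^2}\lesssim\|\mathfrak h\|_{H^1}$ and $\|d\,\partial_t\mathfrak h\|_{H^1}\lesssim\|\partial_t\mathfrak h\|$. Moreover
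$$
\|\mathfrak h\|_{H^1}\lesssim\|\sC_2\|_{H^1}\lesssim\|\sC\|,\qquad\|\partial_t\mathfrak h\|\lesssim\|\partial_t\sC_2\cdot n\|_{H^{-1/2}(\partial\Omega)}\lesssim\|\partial_t\sC_2\|,
$$
where the last bound uses $\Div\sC_2=0$. Thus $[u]_1\lesssim[\sC]$ and $[\partial_tu]\lesssim[\sA]+R$. Since $\la E,u\ra=\|\sC\|^2-\la\rho,d\mathfrak h\ra$, estimates \eqref{eq:Ohm} and \eqref{eq:rho} give $[\sC]^2\lesssim R^2+R[\sA]$.

On the other hand, \eqref{eq:potentials} implies
$$
\frac d{dt}\la\sA,\sC_2\ra=\|\sA\|^2-\|\sC\|^2-\la\sA,\curl^{-2}j_\perp\ra,
$$
so that $[\sA]^2\lesssim[\sC]^2+R^2$. Collecting Steps 1 to 3, we have proved
\begin{equation}\label{eq:macro}
\int_J\big(\|f\|_\sigma^2+\|\sR\bV\|^2\big)\lesssim R^2 .
\end{equation}

\medskip\noindent\textit{Step 4. Large velocities.}
Let $\vartheta(t)\ge0$ satisfy $|\vartheta'|\le\vartheta$. We use \eqref{eq:Green} with $m=\vartheta m_1$, and Lemma~\ref{lem:multiplier}. The error terms $C\eps_1\|\vv^{1/2}f\|^2$ and $C\|f\|^2\le C\|\vv^{1/2}f\|\,\|f\|_\sigma$ can be absorbed. We are left with
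\begin{equation}\label{eq:moment}
\int_J\vartheta\,\|\vv^{1/2}f\|^2\lesssim\EE\sup_J\vartheta+\int_J\vartheta\big(\fb[\gamma f]^2+\|f\|_\sigma^2+\|E\|\,\|f\|_\sigma+\|S\|^2_{\sigma'}\big).
\end{equation}
We choose $\vartheta(t):=\sum_pe^{1-|t-p|}\|\fE\|_{L^\infty(I_p\times\Omega)}$. It dominates $\|\fE(t)\|_{L^\infty}$, and by \eqref{eq:H} its norm in $L^2\cap L^\infty$ is at most $C\eps_1$. Since $\|E\|\le R$, estimate \eqref{eq:macro} shows that the right-hand side of \eqref{eq:moment} is at most $C\eps_1R^2$.

\medskip\noindent\textit{Step 5. The energy identity.}
We add \eqref{eq:Green} with $m=1$ for both species to the identity $\frac d{dt}(\|E\|^2+\|B\|^2)=-2\la E,j\ra$. The terms $\la E,j\ra$ cancel. By \eqref{eq:coercive}, \eqref{eq:bilinear} and \eqref{eq:boundary},
$$
\EE+\int_J\big(\|f-Pf\|^2_\sigma+\fb[\gamma f]^2\big)\lesssim\|\bU(t_0)\|^2+\int_J\big(\vartheta\|\vv^{1/2}f\|^2+\eps_1\|f\|_\sigma^2+\|S\|_{\sigma'}\|f\|_\sigma\big).
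$$
With \eqref{eq:macro} and Step~4, this gives $R^2\lesssim\|\bU(t_0)\|^2+\int_J\|S\|^2_{\sigma'}$ for small $\eps_1$. We conclude by \eqref{eq:macro} and Proposition~\ref{prop:Hardy}.
\end{proof}

\section{Pointwise estimates}\label{sec:pointwise}

In this section $k\ge8$. We first rescale Lemma~\ref{lem:interior0}. Let $u$ be a bounded solution of $\PP u=G$, with $\nabla_vu\in L^2$, in a cylinder $Q=Q_r(z_0)$ which is contained in the domain and has $r\le1$. We claim that
\begin{equation}\label{eq:interior}
r|\nabla_vu(z_0)|+\sup_{0<\theta\le1}\theta^{-1/2}\osc_{Q_{\theta r}(z_0)}u\lesssim\la v_0\ra^5\Big(\osc_Qu+r^2\|u\|_{L^\infty(Q)}+r^2\|G\|_{L^\infty(Q)}\Big).
\end{equation}
Indeed, let $T:=(2\sigma(v_0))^{1/2}$ and $s:=cr\la v_0\ra^{-3}$, with $c$ small. We change variables by
$$
t=t_0+s^2t',\qquad x=x_0+(t-t_0)v_0+s^3Tx',\qquad v=v_0+sTv' .
$$
We have $|T|\lesssim1$ and $|T^{-1}|\lesssim\la v_0\ra^{3/2}$. By \eqref{eq:nondiv}, the new diffusion matrix is $I+O(c+\eps_1)$ on $Q_1$, while its divergence and the new drift are $O(c)$. The image of $Q_1$ lies in $Q$. The image of $Q_\theta$ contains the cylinder at $z_0$ of radius $c'\theta r\la v_0\ra^{-9/2}$. We move $\mathbf cu$ to the right-hand side and apply Lemma~\ref{lem:interior0} to $u$ minus a constant. This gives \eqref{eq:interior}.

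\subsection{The weighted $L^\infty$ estimate}

\begin{lem}\label{lem:barrier}
For every $M>0$ there are a smooth function $w$ on $\bar\OO$, a compact set $\mathcal K\subset\OO$ and a constant $C_M$ such that
$$
\gamma_-w\ge\RRR\gamma_+w,\qquad\PP w+C_M\mathbf 1_{\mathcal K}w\ge Mw .
$$
Moreover $w\simeq\vv^{-k}$, with constants independent of $M$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
For $\eta,d_0\in(0,1)$, we set $w:=w_1+\lambda w_2+\lambda w_3$, where
$$
w_1:=\smu\Big(1-\kappa\frac{v_n}\vv\Big),\qquad w_2:=\frac{1-\kappa m_0}{\vv^k},\qquad w_3:=\mu\Big(\cos\frac{v_n}\eta-\sqrt{d+d_0}\;v_n\Big).
$$
We have $w_1\ge\smu$ on $\Sigma_-$, $w_1\le\smu$ on $\Sigma_+$, and $\zeta[w_1]=1-c\kappa$. Thus $\gamma_-w_1-\RRR\gamma_+w_1\ge c\kappa\iota_0\smu$. We fix $\kappa$ small, with $2\kappa\|m_0\|_{L^\infty}\le\iota_0$. Then $\gamma_-w_i-\RRR\gamma_+w_i\ge-C\smu$ for $i=2,3$, and $|w_3|\le C\smu$. We may therefore fix $\lambda>0$, independent of $\eta$ and $d_0$, such that the boundary inequality holds and $w\simeq\vv^{-k}$.

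By \eqref{eq:nondiv}, for $\eps_1$ small compared to $\kappa$, we have $\PP(w_1+\lambda w_2)\ge(c\vv-C)w$. We also have
$$
\PP w_3\ge\mu\Big(\frac{\bA n\cdot n}{\eta^2}\cos\frac{v_n}\eta+\frac{v_n^2}{2\sqrt{d+d_0}}-\frac C\eta\vv^3\Big).
$$
We use $\cos y\ge1-y^2$ and choose $d_0=c\eta^8$, with $c$ small. On $\{d\le d_0\}$ the terms in $v_n^2$ then add up to a nonnegative quantity, and Young's inequality gives $\PP w_3\ge\mu\,(c\eta^{-2}\vv^{-3}-C\vv^9)$. Hence
$$
\PP w\ge(c\vv-C)w+c\eta^{-2}\vv^{-3}\mu\qquad\text{on }\{d\le d_0\}.
$$
For $\eta$ small, the right-hand side is at least $Mw$. On $\{d\ge d_0\}$ we have $\PP w\ge(c\vv-C_\eta)w$. We take $\mathcal K:=\{d\ge d_0,\ |v|\le R\}$ with $R$ large.
\end{proof}

Consider now a datum as in Theorem~\ref{theo:main}, and the solution $\bU$ of \eqref{eq:linear} on $\R_+$ with $S=0$. For $t<0$ we set $\bH=\bU=\bU_0$. Then $f$ satisfies the reflection law at all times. For $t<0$ we have $\PP f=\Gamma(\bar f_0,\smu)+qE_0\cdot v\smu-f_1$, so that $\|\PP f\|_{\infty,k}\lesssim\eps$. We define $y_{-1}=e_{-1}:=\eps$ and, for $p\ge0$,
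$$
y_p:=\sup_{I_p}\|f\|_{\infty,k},\qquad e_p:=\|E_\perp\|_{L^\infty(I_p\times\Omega)}+\Big(\int_{I_p}\|f\|_\sigma^2\Big)^{1/2}.
$$

\begin{prop}\label{prop:Linfty}
If all the $e_p$ are finite, then $y_p\lesssim\sum_{i=-1}^pe^{-(p-i)/2}e_i$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Linfty}]
Let $C_K$ bound the norm of $K$ for $\|\cdot/w\|_{L^\infty}$. It can be chosen independent of $M$, and we take $M:=C_K+1$. Comparison with time dependent multiples of $w$, through Proposition~\ref{prop:wp}(2), shows that the iteration $\PP f^{(i+1)}=Kf^{(i)}+qE_\perp\cdot v\smu$ converges for $\|\cdot\|_{\infty,k}$ on bounded time intervals. Its limit is $f$, so the $y_p$ are finite.

We add $C_M\mathbf 1_{\mathcal K}f$ to both sides of the equation and compare again. For $y(t):=\|f(t)/w\|_{L^\infty}$, we get
$$
y(t)\le e^{-Mt}y(0)+\int_0^te^{-M(t-s)}\big(C_Ky+C\|f\|_{L^\infty(\mathcal K)}+C\|E_\perp\|_{L^\infty}\big)(s)\,ds .
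$$
By Gr\"onwall's lemma, the same bound holds without the term $C_Ky$ and with $M$ replaced by $1$.

Fix $r\le1$ such that $Q_r(z)$ lies in the domain for all $z\in\R_+\times\mathcal K$. We bound $|f(z)|$ by the oscillation of $f$ plus the mean of $|f|$ on $Q_{\theta r}(z)$. For $z\in I_p\times\mathcal K$, estimate \eqref{eq:interior} gives $|f(z)|\lesssim\theta^{1/2}(y_{p-1}+y_p)+C_\theta(e_{p-1}+e_p)$. Therefore
$$
y_p\lesssim\sum_{i=-1}^pe^{-(p-i)}\big(\theta^{1/2}y_i+C_\theta e_i\big).
$$
We estimate $\max_{i\le p}e^{i/2}y_i$ from this inequality and absorb the first term by choosing $\theta$ small.
\end{proof}

\subsection{The velocity gradient near the wall}
Scaling alone gives $|u|_\sigma^2\lesssim d^{-1}$, which just fails to match Proposition~\ref{prop:Hardy}. A small power is gained from H\"older continuity away from the grazing set. General boundary H\"older estimates are proved in \cite{Sil,Zhu}. The little we need follows directly from \eqref{eq:interior}.

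\begin{prop}\label{prop:gradient}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $J=(t_0-1,t_0+1)$, and let $u\in\XX(J)$ solve $\PP u=G$ and $\gamma_-u=\RRR\gamma_+u$. If $\|u\|_{\infty,k}+\|G\|_{\infty,k}\le1$ on $J$, then
$$
|u(t_0,x,\cdot)|_\sigma^2\lesssim d(x)^{\delta-1},\qquad x\in\Omega .
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
For $z=(t_0,x,v)$ and $r:=c(d(x)/\vv)^{1/2}$, the cylinder $Q_r(z)$ lies in the domain. By \eqref{eq:interior},
\begin{equation}\label{eq:crude}
|\nabla_vu(z)|\lesssim\vv^6d^{-1/2}\Big(\osc_{Q_r(z)}u+d\,\vv^{-k}\Big)\lesssim\vv^{6-k}d^{-1/2}.
\end{equation}
It is thus enough to consider small $d(x)$. We fix $d_*>0$ such that $d$ is the distance to the wall on $\{d\le2d_*\}$. For $\eta\in(0,1)$, we set
$$
\OO_\eta^\pm:=\{(t,x,v);\ |t-t_0|\le\tfrac14,\ 0\le d(x)\le d_*,\ |v|\le1/\eta,\ \pm v_n\ge\eta\}.
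$$
In this proof, $X\prec Y$ means $X\le C\eta^{-C'}Y$, and a number is called small if it is at most $c\eta^{C'}$. The exponents $C'$ are absolute.

\medskip\noindent\textit{Step 1. Outgoing velocities.}
For $z=(t,x,v)\in\OO^+_\eta$, let $z_s:=(t-s,x-sv,v)$. For small $s$ we have $v_n\ge\eta/2$ along this segment, so $d(x-sv)\ge\eta s/2$. Hence the cylinder at $z_s$ of radius $r_s:=(\eta s/4)^{1/3}$ lies in the domain. Since $z_{2s}\in Q_{2\sqrt s}(z_s)$ and $\sqrt s/r_s\prec s^{1/6}$, estimate \eqref{eq:interior} gives $|u(z_s)-u(z_{2s})|\prec s^{1/12}$. Summing over dyadic scales, we see that $u(z_s)$ has a limit $u(z)$ as $s\to0$, also when $x\in\partial\Omega$, and that $|u(z)-u(z_s)|\prec s^{1/12}$.

Let $z,z'\in\OO_\eta^+$ be at a small Euclidean distance $\ell$, and let $s:=\ell^{2/3}$. One of the points $z_s,z'_s$ lies in a cylinder of radius $\prec\ell^{1/3}$ at the other. By \eqref{eq:interior}, $|u(z_s)-u(z_s')|\prec(\ell/s)^{1/6}$. Altogether,
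\begin{equation}\label{eq:out}
|u(z)-u(z')|\prec|z-z'|^{1/18},\qquad z,z'\in\OO_\eta^+,
\end{equ8ation}
the bound being trivial when $|z-z'|$ is not small. By Green's formula, the boundary value of this continuous function is $\gamma_+u$.

\medskip\noindent\textit{Step 2. The incoming trace.}
The velocities with $v_n<2\eta$ or $|v|>1/\eta$ contribute $O(\eta)$ to $\zeta[\gamma_+u]$. Using \eqref{eq:out} and optimizing in $\eta$, we find that $\zeta[\gamma_+u]$ is H\"older continuous in $(t,x)$, with an absolute exponent $\alpha\le1/18$. Since $\iota$ is Lipschitz, the reflection law gives
\begin{equation}\label{eq:in}
|\gamma_-u(z)-\gamma_-u(z')|\prec|z-z'|^\alpha\qquad\text{for }z,z'\in\OO^-_\eta\cap\{d=0\}.
\end{equation}

\medskip\noindent\textit{Step 3. Incoming velocities.}
Let $z_*\in\OO^-_\eta\cap\{d=0,\ t=t_0\}$ and let $\ell$ be small. We work on the part $\mathcal B$ of the domain where $|z-z_*|<\ell$, which is contained in $\OO^-_{\eta/2}$. With $\PP_0:=\PP-\mathbf c$, we have on $\mathcal B$
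$$
|\PP_0u|\lesssim1,\qquad\big|\PP_0|z-z_*|^2\big|\prec1,\qquad\PP_0d=-v_n\ge\eta/2 .
$$
By \eqref{eq:in}, we can choose successively $a_1,a_2,a_3\prec1$ so that
$$
\omega:=a_1\ell^\alpha+a_2\ell^{-2}|z-z_*|^2+a_3\ell^{-2}d
$$
has the following two properties. It dominates $|u-\gamma_-u(z_*)|$ on the wall and near $\{|z-z_*|=\ell\}$, and $\PP_0\omega\ge|\PP_0u|$ in $\mathcal B$. The positive parts of $\pm(u-\gamma_-u(z_*))-\omega$, extended by zero outside $\mathcal B$, are then compactly supported subsolutions with zero trace. By Theorem~\ref{theo:trace} and the $L^2$ energy estimate, they vanish. Hence
\begin{equation}\label{eq:inside}
|u(z)-\gamma_-u(z_*)|\prec\ell^\alpha+\ell^{-2}|z-z_*|,\qquad z\in\mathcal B .
\end{equation}

\medskip\noindent\textit{Step 4. Conclusion.}
Let $d=d(x)$ and $\eta:=d^\beta$, with $\beta>0$ a small absolute constant. For $d$ close to zero, $d^{1/8}$ is small in the above sense. If $z=(t_0,x,v)\in\OO_\eta^+\cup\OO_\eta^-$, the cylinder in \eqref{eq:crude} lies within distance $\sqrt d$ of the boundary point $z_*$ nearest to $z$. By \eqref{eq:out}, or by \eqref{eq:inside} with $\ell=d^{1/8}$, the oscillation of $u$ on this cylinder is $\prec d^{\alpha/8}$. For the other velocities we use the last bound in \eqref{eq:crude} and $k\ge8$. We obtain
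$$
|u(t_0,x,\cdot)|^2_\sigma\lesssim1+\eta^{-C'}d^{\alpha/4-1}+\eta\,d^{-1},
$$
which is the claim if $\beta$ is small enough.
\end{proof}

We measure the pointwise size of $f$ by
$$
\Lambda[f](t):=\|f(t)\|_{\infty,k}+\sup_{x\in\Omega}d(x)^{\frac{1-\delta}2}|f(t,x,\cdot)|_\sigma,\qquad Z[f]:=\|\Lambda[f]\|_{\ell^2}.
$$
In the setting of Proposition~\ref{prop:Linfty}, Proposition~\ref{prop:gradient} bounds $\Lambda[f]$ on $I_p$ by $C\sum_{|i-p|\le1}(y_i+e_i)$. Consequently,
\begin{equation}\label{eq:Z}
Z[f]\lesssim\eps+\big\|\,\|E_\perp\|_{L^\infty}\big\|_{\ell^2}+\Nt\bU\Nt_{\R_+}.
\end{equation}

\section{Proof of the main results}\label{sec:proof}

We denote by $\mathcal T\bH$ the solution of \eqref{eq:linear} on $\R_+$ with coefficients $\bH$, source $S=0$ and datum $\bU_0$. The coefficients enter the equation through the bilinear term
$$
\NN(\bH,f):=\Gamma(\bar h,f)-q(\fE+v\times\fB)\cdot Df,
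$$
which is orthogonal to $\smu$.

\subsection{Two estimates for the map $\mathcal T$}

\begin{lem}\label{lem:Lipschitz}
Let $\bH$ satisfy \eqref{eq:H} on an interval $J$. Let $\bU$ and $\bU'$ solve \eqref{eq:linear} on $J$ with coefficients $\bH$ and $\bH'$, with $S=0$ and with the same initial value. Then
$$
\Nt\bU-\bU'\Nt_J\lesssim Z[f']\,\Nt\bH-\bH'\Nt_J .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Lipschitz}]
The difference solves \eqref{eq:linear} with coefficients $\bH$ and source $S=\NN(\bH-\bH',f')$. By \eqref{eq:norms} and \eqref{eq:bilinear},
$$
|S|_{\sigma'}\lesssim\Lambda[f']\Big(d^{\frac{\delta-1}2}|h-h'|_\sharp+|h-h'|_2+|\fE-\fE'|+|\fB-\fB'|\Big).
$$
We square, integrate on each $(J\cap I_p)\times\Omega$, sum over $p$ and apply Theorem~\ref{theo:hypo}.
\end{proof}

For the higher order estimate, we set
$$
\Nt\bH\Nt_N:=\sum_{i=0}^N\Nt\partial_t^i\bH\Nt_{\R_+}+\big\|\,\|h\|_{\infty,k}+\|\fE\|_{L^\infty}\big\|_{\ell^2}+\|\fB\|_{L^\infty}
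$$
and
$$
\mathscr B_\varrho:=\big\{\bH;\ \Nt\bH\Nt_N\le\varrho,\ \ \partial_t^i\bH(0)=\bU_i\ \text{ for }0\le i\le N-1\big\}.
$$
We fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$. The function $\bH^0:=\chi(t)\sum_{i<N}t^i\bU_i/i!$ belongs to $\mathscr B_{C\eps}$.

\begin{prop}\label{prop:tame}
There are $\varrho,C>0$ such that, if $\eps\le\varrho$ and $\bH\in\mathscr B_\varrho$, then $\bU:=\mathcal T\bH$ belongs to $\mathscr B_{C\eps}$ and $Z[f]\le C\eps$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
In the first three steps, we assume in addition that $\bH$ vanishes for large $t$ and that all its time derivatives are bounded functions.

\medskip\noindent\textit{Step 1. Existence of the time derivatives.}
We claim that, for $m\le N$, the function $\partial_t^m\bU$ solves \eqref{eq:linear} with datum $\bU_m$ and source
$$
S_m:=\sum_{i=1}^m\binom mi\NN(\partial_t^i\bH,\partial_t^{m-i}f),
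$$
and that $\|\vv^l\partial_t^mf\|_{\XX(0,T)}<\infty$ for all $l$ and $T$. For $m=0$, this was shown in Section~\ref{subsec:wp}.

Assume the claim up to some $m\le N-1$. In what follows, norms carry arbitrary polynomial weights. Since $S_m$ involves time derivatives of $f$ of order at most $m-1$, we have $\int_0^T\|\partial_tS_m\|^2_{\sigma'}<\infty$. By \eqref{eq:C2}, the function $\partial_t^m\bU-\bU_m$ satisfies the boundary conditions. It solves the linear system with zero datum, and with right-hand side $\bU_{m+1}$ plus a source $S'$ such that $\int_0^\tau\|S'\|^2_{\sigma'}=O(\tau^2)$. By Proposition~\ref{prop:wp} and Duhamel's formula, the quotient $(\partial_t^m\bU(\tau)-\bU_m)/\tau$ is bounded in $L^2$ as $\tau\to0$. By the equation, it tends to $\bU_{m+1}$ in the sense of distributions.

The difference quotients in time of $\partial_t^m\bU$ thus solve \eqref{eq:linear} with bounded data and bounded sources, which converge weakly to $\bU_{m+1}$ and $S_{m+1}$. The claim for $m+1$ follows.

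The $S_m$ vanish for large $t$, and the masses of $\partial_t^mf_\pm$ are zero. By Theorem~\ref{theo:hypo},
\begin{equation}\label{eq:Y}
Y:=\sum_{m=0}^N\Big(\Nt\partial_t^m\bU\Nt_{\R_+}+\|\sR\partial_t^m\bV\|_{L^2(\R_+\times\Omega)}\Big)\lesssim\eps+\sum_{m=1}^N\Big(\int_0^\infty\|S_m\|^2_{\sigma'}\Big)^{1/2}<\infty .
\end{equation}

\medskip\noindent\textit{Step 2. Pointwise bounds.}
By \eqref{eq:V}, $\partial_t^iE_\perp$ is the first component of $\sR\partial_t^{i+1}\bV$. Since $N\ge4$, both $\partial_t^2E_\perp$ and $\partial_tj$ have norm at most $CY$ in $H^1(\R_+;L^2)$. From \eqref{eq:fields}, \eqref{eq:Z} and $\|\nabla\phi\|_{L^\infty}\lesssim\|f\|_{\infty,k}$, we deduce
\begin{equation}\label{eq:ZY}
Z[f]+\Nt\bU\Nt_N\lesssim\eps+Y .
\end{equation}

\medskip\noindent\textit{Step 3. The sources.}
Let $1\le i\le m$. For fixed $x$ we apply \eqref{eq:GN} in the variable $t$, and we indicate by a superscript the norm used in $v$. With Young's inequality,
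\begin{align*}
|\partial_t^ih|_\sharp\,|\partial_t^{m-i}f|_\sigma&\lesssim\sM_0^\sharp h\ \sM_m^\sigma f+\sM_m^\sharp h\ \sM_0^\sigma f,\\
|\partial_t^ih|_\flat\,|\partial_t^{m-i}f|_\natural&\lesssim\sM_0^\flat h\ \sM_m^\natural f+\sM_m^\flat h\ \sM_0^\natural f .
\end{align*}
For the force term we apply \eqref{eq:GN} at fixed $(x,v)$. Since $2i-\frac12(1-\frac im)\ge\frac32$, we get
$$
\vv^{3/2}|\partial_t^i(\fE,\fB)|\,|\partial_t^{m-i}f|\lesssim\sM_0(\fE,\fB)\,\vv^{-1/2}\sM_mf+\sM_m(\fE,\fB)\,\vv^{2m}\sM_0f .
$$
By \eqref{eq:bilinear}, we have to estimate these three quantities in $L^2$.

In the first term of each right-hand side, the factor coming from $\bH$ is pointwise at most $C\varrho$. The other factor has $L^2$ norm at most $CY$, by the maximal inequality.

For the second terms, let $\Lambda_p$ be the essential supremum of $\Lambda[f]$ on $I_p\cup I_{p+1}$. As $k\ge2N+2$, we have on $I_p$
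$$
\sM_0^\sigma f\le\Lambda_p\,d^{\frac{\delta-1}2},\qquad\sM_0^\natural f+|\vv^{2m}\sM_0f|_2\lesssim\Lambda_p .
$$
By the maximal inequality and the definition of $\Nt\cdot\Nt_{\R_+}$, the functions $d^{\frac{\delta-1}2}\sM_m^\sharp h$, $\sM_m^\flat h$ and $\sM_m(\fE,\fB)$ have norm at most $C\varrho$ in $L^2(I_p\times\Omega)$. Summing over $p$, we obtain
$$
\Big(\int_0^\infty\|S_m\|_{\sigma'}^2\Big)^{1/2}\lesssim\varrho\,(Y+Z[f]).
$$
For $\varrho$ small, \eqref{eq:Y} and \eqref{eq:ZY} now give $Y+Z[f]+\Nt\bU\Nt_N\lesssim\eps$.

\medskip\noindent\textit{Step 4. General coefficients.}
We extend $\bH-\bH^0$ by zero to $t<0$, which preserves $N$ time derivatives. We set
$$
\bH^\tau:=\chi(\tau t)\big(\bH^0+\omega_\tau*_t(\bH-\bH^0)\big),
$$
where $\omega_\tau$ is a mollifier supported in $(\tau,2\tau)$. Then $\bH^\tau\in\mathscr B_{C\varrho}$ satisfies our additional assumptions, and $\Nt\bH^\tau-\bH\Nt_{(0,T)}\to0$ as $\tau\to0$, for every $T$. After decreasing $\varrho$, Steps 1 to 3 apply to $\bH^\tau$. Lemma~\ref{lem:Lipschitz}, with $\bH'=\bH^\tau$, shows that $\mathcal T\bH^\tau\to\mathcal T\bH$ on bounded time intervals. The bounds pass to the limit by weak lower semicontinuity. By interpolation, the time derivatives of order at most $N-1$ converge in $L^2$ locally uniformly in time, so their initial values are preserved.
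\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
\leavevmode

\smallskip\noindent\textit{Step 1. Existence, positivity and uniqueness.}
For $\eps_0$ small, $\mathscr B_\varrho$ contains $\bH^0$. It is complete for the distance given by $\Nt\cdot\Nt_{\R_+}$, by the argument which ends the previous proof. By Proposition~\ref{prop:tame} and Lemma~\ref{lem:Lipschitz}, $\mathcal T$ maps $\mathscr B_\varrho$ to itself with Lipschitz constant $C\eps<1$. Its fixed point $\bU$ is a global weak solution, and
\begin{equation}\label{eq:final}
\Nt\bU\Nt_N+Z[f]\lesssim\eps .
\end{equation}
The functions $\smu+f_\pm$ satisfy $\PP(\smu+f_\pm)=0$ and the reflection law. Hence $F_\pm\ge0$ by Proposition~\ref{prop:wp}(2).

Let $\tilde\bU$ be another weak solution in the class of the statement, and suppose that $\tilde\bU(p)=\bU(p)$ for some $p\in\mathbb N$. The coefficients $\mathbf 1_{I_p}\tilde\bU$ satisfy \eqref{eq:H}, and $\Nt\tilde\bU\Nt_{I_p}<\infty$ by Proposition~\ref{prop:Hardy}. Lemma~\ref{lem:Lipschitz} gives $\Nt\tilde\bU-\bU\Nt_{I_p}\le C\eps\Nt\tilde\bU-\bU\Nt_{I_p}$. By induction on $p$, we get $\tilde\bU=\bU$.

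\medskip\noindent\textit{Step 2. Decay in $L^2$.}
Theorem~\ref{theo:hypo}, with $\bH=\bU$, gives for every $T\ge0$
\begin{equation}\label{eq:tail}
\sup_{t\ge T}\|\bU(t)\|^2+\int_T^\infty\big(\|f\|_\sigma^2+\|\sR\bV\|^2\big)\lesssim\|\bU(T)\|^2 .
\end{equation}
Iterating \eqref{eq:V}, we have
$$
\bV=\sR^N\partial_t^N\bV+\sum_{i=0}^{N-1}\sR^{i+1}(\partial_t^ij_\perp,0).
$$
Let $\nu\ge1$. We use this identity on the spectral subspace of $\sR$ where $|\sR|\le1/\nu$, and the bound $1\le\nu|\sR|$ on its complement. This yields
$$
\|\bV\|\le\nu\|\sR\bV\|+\nu^{-N}\|\partial_t^N\bV\|+\sum_{i=0}^{N-1}\nu^{-i}\|\partial_t^ij\| .
$$
By interpolation in time, the norm of $\nu^{-i}\partial_t^ij$ in $L^2((T,\infty)\times\Omega)$ is controlled by those of $j$ and $\nu^{-N}\partial_t^Nj$. Separating $|v|\le\nu^2$ from $|v|>\nu^2$ and using \eqref{eq:final}, we also have $\|f\|+\|\nabla\phi\|\lesssim\nu\|f\|_\sigma+\eps\nu^{-N}$. For $T\ge1$, we deduce from \eqref{eq:final} and \eqref{eq:tail} that
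$$
T\|\bU(2T)\|^2\lesssim\int_T^{2T}\|\bU\|^2\lesssim\nu^2\|\bU(T)\|^2+T\eps^2\nu^{-2N}.
$$
We choose $\nu^2=cT$, with $c$ small. For $T\ge1/c$ this gives
$$
\|\bU(2T)\|^2\le2^{-N-1}\|\bU(T)\|^2+C\eps^2T^{-N}.
$$
Hence $T^N\|\bU(T)\|^2\lesssim\eps^2$, which is \eqref{eq:decay2} for $i=0$. The case $i=N$ is contained in \eqref{eq:final}. The other cases follow from the Landau--Kolmogorov inequality on $[t,\infty)$.

\medskip\noindent\textit{Step 3. Decay in $L^\infty$.}
By \eqref{eq:fields}, \eqref{eq:decay2} and \eqref{eq:tail}, we have $e_p\lesssim\eps\la p\ra^{-(N-2)/2}$. Proposition~\ref{prop:Linfty} gives the same rate for $\|f\|_{\infty,k}$, and thus for $\|\nabla\phi\|_{L^\infty}$. The second bound in \eqref{eq:fields} then gives it for $\|B\|_{L^\infty}$. This proves \eqref{eq:decayinfty}. \qed

\subsection{Proof of Theorem~\ref{theo:VPL}}
In \eqref{eq:linear}, we replace \eqref{eq:V} by $\bV=0$. Theorem~\ref{theo:hypo} remains true. Indeed, $\frac d{dt}\|E\|^2=-2\la E,j\ra$ still holds, we have $\sA=0$ in Step~2 of its proof, and Step~3 is not needed. Section~\ref{sec:pointwise} uses only the reflection law for $f_0$ and the bounds on $f_0$ and $f_1$.

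By Theorem~\ref{theo:hypo} and \eqref{eq:Z}, $\bU=\mathcal T\bH$ therefore satisfies $\Nt\bU\Nt_0+Z[f]\lesssim\eps$ whenever \eqref{eq:H} holds. By Lemma~\ref{lem:Lipschitz}, $\mathcal T$ is a contraction of $\{\Nt\bH\Nt_0\le\varrho\}$. Positivity and uniqueness follow as above.

We now have $\|E\|\lesssim\|f\|_\sigma$, so we may take $\vartheta=1$ in \eqref{eq:moment}. This gives $\int_T^\infty\|\bU\|^2\lesssim\|\bU(T)\|^2$. Together with \eqref{eq:tail}, it implies $\tau\|\bU(T+\tau)\|^2\lesssim\|\bU(T)\|^2$ for all $T,\tau\ge0$. Hence $\|\bU\|$ decays exponentially, and so does $\|f\|_{\infty,k}$ by Proposition~\ref{prop:Linfty}. \qed

\end{document}
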